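\documentclass[11pt, oneside]{amsart}

\usepackage{amssymb, amsfonts, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{conv}[lemma]{Convention}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\G}{\Gamma}

\begin{document}

\title{Sublinear rigidity of relative hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finitely generated group which is sublinearly bilipschitz equivalent to a relatively hyperbolic group is relatively hyperbolic, provided that the peripheral subgroups have trivial Floyd boundary. The equivalence then preserves the peripheral cosets and the Bowditch boundary. When the error is sublogarithmic, we show that relative hyperbolicity is preserved with no assumption on the peripheral subgroups.
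\end{abstract}

\maketitle

\section*{Introduction}

This paper extends the quasi-isometric rigidity of relatively hyperbolic groups to maps with unbounded additive error. Let $\G$ and $G$ be finitely generated groups with word metrics, and write $|x|=d(1,x)$. Let $\lambda\geq 1$, and let $u:[0,\infty)\to[1,\infty)$ be non-decreasing with $u(r)=o(r)$. We call $f:\G\to G$ a \emph{$(\lambda,u)$-embedding} if
\begin{equation}\label{sbe}
 d(x,y)/\lambda-u(r)\leq d(fx,fy)\leq \lambda d(x,y)+u(r)\qquad\text{whenever } |x|,|y|\leq r.
\end{equation}
If moreover $d(z,f(\G))=o(|z|)$ for $z\in G$, then $f$ is a \emph{sublinear bilipschitz equivalence}, or \emph{SBE}, with error $u$. Cornulier introduced these maps because they induce bilipschitz homeomorphisms of asymptotic cones \cite{Co1}.

Relative hyperbolicity is a quasi-isometry invariant. This was proved by Dru\c{t}u and Sapir for unconstricted peripheral subgroups \cite{DS} and by Dru\c{t}u in general \cite{Dr}, see also \cite{BDM,GP}. As for SBEs, Cornulier showed that they preserve hyperbolicity, the Gromov boundary and the space of ends \cite{Co2}, and Pallier and Qing showed that they preserve sublinearly Morse boundaries \cite{PQ}. Grayevsky proved that the class of lattices in a semisimple Lie group without rank one factors is SBE-rigid, and asked about rank one \cite{Gr}, where the non-uniform lattices are relatively hyperbolic.

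Neither of the known approaches tells whether SBEs preserve relative hyperbolicity. Hyperbolicity can be read off the asymptotic cones, but groups that are not relatively hyperbolic can have tree-graded cones \cite{Be,BDM}. The proofs for quasi-isometries use that the maps $x\mapsto f(gx)$ have the same constants for all $g\in\G$, and this fails for an SBE.

We say that a finitely generated group has \emph{trivial Floyd boundary} if its Floyd boundary with respect to the scaling function $(1+t)^{-\nu}$ is a single point for some $\nu>1$.

\begin{thm}\label{main:thm}
Let $G$ be hyperbolic relative to proper subgroups $H_1,\dots,H_k$, $k\geq 1$, with trivial Floyd boundary, and let $f:\G\to G$ be an SBE with error $u$. Then $\G$ is hyperbolic relative to proper subgroups, in such a way that the following hold.
\begin{enumerate}
\item There are a constant $C$ and a bijection $Q\mapsto f_\#(Q)$ between the left cosets of peripheral subgroups of $\G$ and those of $G$ such that
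$$d(fy,f_\#(Q))\leq Cu(C|y|+C)\qquad\text{for all } Q \text{ and all } y\in Q.$$
\item Each peripheral subgroup of either group is SBE to a peripheral subgroup of the other one.
\item The map $f$ induces a homeomorphism between the Bowditch boundaries.
\end{enumerate}
\end{thm}

The Floyd boundary is trivial for unconstricted groups \cite[Proposition 4.28]{OOS}, for groups that are not virtually cyclic and have no non-abelian free subgroup \cite{Ka}, and for groups with polynomially bounded divergence \cite{Le}, which include the strongly thick groups \cite{BD}. So Theorem \ref{main:thm} extends the rigidity theorem of \cite{DS} to all SBEs. Together with Cornulier's theorem on hyperbolic groups, it covers for instance all groups hyperbolic relative to amenable subgroups and all relatively hyperbolic Coxeter groups \cite{BHS}.

For arbitrary peripheral subgroups even a quasi-isometry need not preserve the peripheral cosets. Our second result deals with this case. Here and below, ``relatively hyperbolic'' means not virtually cyclic and hyperbolic relative to a finite, possibly empty, collection of proper infinite subgroups.

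\begin{thm}\label{log:thm}
Let $G$ be any relatively hyperbolic group and let $f:\G\to G$ be an SBE whose error satisfies $\liminf_{r\to\infty}u(r)/\log r=0$. Then $\G$ is relatively hyperbolic.
\end{thm}

The case of bounded $u$ is the quasi-isometry invariance proved in \cite{Dr}. We do not settle the case in which the hypotheses of both theorems fail. There we only show that $\G$ has infinite Floyd boundary, and hence contains a non-abelian free group (Corollary \ref{floyd:cor}).

As in the treatment of quasi-isometric embeddings by Gerasimov and Potyagailo \cite{GP}, we make $\G$ act on a quotient of its Floyd boundary and apply Gerasimov's criterion \cite{Ge1}. The work lies in finding a substitute for uniformity. For Theorem \ref{main:thm} this is the finiteness of a set of boundary points, which can be checked at the identity, where the error of $f$ is bounded. For Theorem \ref{log:thm} it is a counting argument, which shows that finitely many translates of $f$ suffice. An application to rank one lattices is given in Subsection \ref{appl}.

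\section{Background}

All groups are finitely generated and come with a word metric. Unless we say otherwise, distances, balls $B(x,r)$ and closed neighborhoods $N_r(\cdot)$ refer to the word metric, and paths are edge paths in the Cayley graph, regarded as sequences of vertices.

\subsection{The coned-off graph and projections}

Let $G$ be hyperbolic relative to a finite collection of infinite subgroups, and let $\calP$ be the set of their left cosets. The peripheral subgroups are finitely generated and undistorted \cite{Os}. We obtain the coned-off graph $\hat G$ from the Cayley graph by joining any two distinct points of each $P\in\calP$ by an edge. We write $\pi_P$ for a closest point projection to $P$.

\begin{defn}
For $p,q\in G$, let $T(p,q)\subseteq G$ be the set of vertices that lie on some geodesic of $\hat G$ from $p$ to $q$.
\end{defn}

\begin{prop}\label{relhyp:prop}
There exists $\delta\geq 1$ such that the following hold for all $p,q,q'\in G$ and all distinct $P,P'\in\calP$.
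\begin{enumerate}[$(R1)$]
\item $T(p,q)\subseteq N_\delta\big(T(p,q')\cup T(q',q)\big)$.
\item Each geodesic of $\hat G$ has a \emph{lift}, that is, a path with the same endpoints that visits its vertices in order, which is a quasi-geodesic with uniform constants. In particular, $d(p,z)\leq\delta d(p,q)+\delta$ for all $z\in T(p,q)$.
\item If $d(\pi_P(p),\pi_P(q))\geq\delta$, then $\pi_P(p),\pi_P(q)\in N_\delta(T(p,q))$.
\item $\operatorname{diam}\pi_P(P')\leq\delta$.
\item Geodesics with endpoints in $P$ are contained in $N_\delta(P)$.
\end{enumerate}
\end{prop}

Property $(R1)$ is \cite[Theorem 3.26]{Os}; note that the neighborhood is taken in the word metric. Properties $(R2)$--$(R4)$ can be found in \cite[Sections 1 and 2]{Si}, see also \cite[Lemma 8.8]{Hr}. Property $(R5)$ is \cite[Lemma 4.3]{DS}.

\subsection{Floyd boundaries}

Fix $\nu>1$ and set $\varphi(t)=(1+t)^{-\nu}$. Give each edge $e$ of the Cayley graph of an infinite group $\G$ the \emph{Floyd length} $\varphi(d(1,e))$, and let $\varrho$ be the resulting path metric on $\G$. The completion $\G\cup\partial\G$ is compact, and $\partial\G$ is the \emph{Floyd boundary}. If it is a single point for some $\nu$, then it is a single point for all larger $\nu$. Left translations extend to homeomorphisms of the completion. We set $\varrho_x(p,q)=\varrho(x^{-1}p,x^{-1}q)$, so that $\varrho_x\leq 2^\nu\varrho_{x'}$ when $d(x,x')=1$.

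An action on a compact metrizable space is a \emph{convergence action} if it is properly discontinuous on distinct triples. The following facts are due to Karlsson \cite{Ka}, see also \cite[Sections 1 and 2]{GP}.
\begin{enumerate}[$(F1)$]
\item Given $c>0$ and quasi-geodesic constants, there exists $R$ such that every quasi-geodesic path with those constants and of Floyd length at least $c$ meets $B(1,R)$. Geodesic rays converge in $\partial\G$, and any two distinct points of $\partial\G$ are the endpoints of a geodesic line.
\item If $\partial\G$ has at least three points, then the action of $\G$ on $\partial\G$ is a minimal convergence action, and $\G$ contains a non-abelian free group. The limit set of a subgroup is the set of its accumulation points in $\partial\G$.
\end{enumerate}

An equivariant metrizable quotient of a convergence action is a convergence action \cite[Section 3.1]{GP}. If an infinite group has a minimal convergence action on a space with at least three points, then that space is infinite, and hence perfect. We will detect relative hyperbolicity as follows.

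\begin{thm}[Gerasimov \cite{Ge1}, Yaman \cite{Ya}; see also \cite{Hr}]\label{criterion:thm}
Consider a minimal convergence action of $\G$ on a perfect compact metrizable space $M$, and suppose that it is cocompact on distinct pairs. Then there are finitely many orbits of parabolic points, $\G$ is hyperbolic relative to the stabilizers of a set of representatives, and $M$ is the corresponding Bowditch boundary.
\end{thm}

These stabilizers are proper subgroups, by minimality.

\section{Sublinear maps and peripheral cosets}

\begin{conv}
From now on $G$ and $\calP$ are as in Proposition \ref{relhyp:prop}, and $f:\G\to G$ is a $(\lambda,u)$-embedding. After composing with a left translation of $G$, we may assume that $f(1)=1$. Then for some $C_0$ and all $x\in\G$ we have
\begin{equation}\label{radial}
|x|/(2\lambda)-C_0\leq |fx|\leq 2\lambda|x|+C_0.
\end{equation}
\end{conv}

If $f$ is an SBE, then there is an SBE $\bar f:G\to\G$ with $d(\bar ffx,x)=o(|x|)$ and $d(f\bar fz,z)=o(|z|)$, see \cite[Proposition 2.4]{Co2}.

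\subsection{Preliminary lemmas}

We begin by extending $f$ to the boundary. This step does not use that $G$ is relatively hyperbolic.

\begin{lemma}\label{ext:lem}
The map $f$ extends continuously to the Floyd completions, with $f(\partial\G)\subseteq\partial G$. If $f$ is an SBE, then $f:\partial\G\to\partial G$ is a homeomorphism with inverse $\bar f$.
\end{lemma}

\begin{proof}
Let $\epsilon=1/(16\lambda^2)$. If $|x|$ is large and $d(x,x')\leq\epsilon|x|+1$, then $|fx|\geq|x|/(4\lambda)$ and $d(fx,fx')\leq|x|/(8\lambda)$. Hence $\varrho(fx,fx')\leq C|x|^{1-\nu}$, for a constant $C$.

Let $\gamma$ be a path from $x$ to $y$ with $d(1,\gamma)$ large, and let $l(\gamma)$ be its Floyd length. Cut $\gamma$ at points $x=x_0,x_1,\dots,x_n=y$ so that the subpath starting at $x_i$ has $\lceil\epsilon|x_i|\rceil$ edges, except that the last subpath may be shorter. For $i<n-1$, the subpath starting at $x_i$ has Floyd length at least $\epsilon|x_i|\varphi(2|x_i|)$, which is at least a fixed multiple of $|x_i|^{1-\nu}$. Summing over $i$, we get
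$$\varrho(fx,fy)\leq C'l(\gamma)+C\,d(1,\gamma)^{1-\nu}.$$
Non-trivial paths whose Floyd lengths tend to $0$ leave every ball. So $f$ is uniformly continuous for the Floyd metrics, and it extends. The extension maps $\partial\G$ to $\partial G$ by \eqref{radial}.

Finally, if $|x_n|\to\infty$ and $d(x_n,x_n')=o(|x_n|)$, then $\varrho(x_n,x_n')\to0$. Therefore $\bar ff$ and $f\bar f$ are the identity on the boundaries.
\end{proof}

The next lemma is a form of Gerasimov's theorem on the Floyd map \cite{Ge2}. Like the original, the proof uses Frink's chain argument.

\begin{lemma}\label{escape:lem}
If $p_n,q_n\in G$ converge to the same point of $\partial G$, then $d(1,T(p_n,q_n))\to\infty$.
\end{lemma}

\begin{proof}
Set $\psi(p,q)=2^{-d(1,T(p,q))/(2\delta)}$. By $(R1)$ we have
$$\psi(p,q)\leq\sqrt2\max\{\psi(p,q'),\psi(q',q)\}.$$
We claim that $\psi(z_0,z_k)\leq 2A$ for any sequence $z_0,\dots,z_k$ with $k\geq1$, where $A=\sum\psi(z_i,z_{i+1})$. Choose $j$ so that the terms before $\psi(z_j,z_{j+1})$ add up to at most $A/2$, and so do the terms after it. By induction, $\psi(z_0,z_j)\leq A$ if $j>0$, and $\psi(z_{j+1},z_k)\leq A$ if $j+1<k$. The claim follows from at most two applications of the displayed inequality.

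If $z,z'$ span an edge $e$ of the Cayley graph, then $T(z,z')=\{z,z'\}$, so $\psi(z,z')\leq C\varphi(d(1,e))$ for a constant $C$. Hence $\psi(p,q)\leq2C\varrho(p,q)$ for $p\neq q$. As $T(p,p)=\{p\}$, the lemma follows.
\end{proof}

Projections show that distinct cosets stay apart at infinity.

\begin{lemma}\label{apart:lem}
Let $\zeta,\zeta'\in\partial G$ be accumulation points of distinct cosets $P,P'\in\calP$. If $p_n\to\zeta$ and $p_n'\to\zeta'$, then $T(p_n,p_n')$ meets the finite set $N_{3\delta}(\pi_P(P'))$ for all large $n$. In particular $\zeta\neq\zeta'$.
\end{lemma}

\begin{proof}
Take $q_n\in P$ and $q_n'\in P'$ converging to $\zeta$ and $\zeta'$. By $(R3)$ and $(R4)$, for large $n$ there is $z_n\in T(q_n,q_n')\cap N_\delta(\pi_P(P'))$. By $(R1)$, it is within $2\delta$ of $T(q_n,p_n)\cup T(p_n,p_n')\cup T(p_n',q_n')$. The first and third sets leave every ball by Lemma \ref{escape:lem}. The same lemma gives $\zeta\neq\zeta'$.
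\end{proof}

A proper infinite peripheral subgroup has infinite index, because it is almost malnormal. Also, a non-elementary hyperbolic group is hyperbolic relative to any maximal two-ended subgroup. So for any relatively hyperbolic group we can take $\calP$ to be infinite, and Lemmas \ref{ext:lem} and \ref{apart:lem} give the following.

\begin{cor}\label{floyd:cor}
A group that is SBE to a relatively hyperbolic group has infinite Floyd boundary and contains a non-abelian free group.\qed
\end{cor}

We also need a Morse lemma. It is important that the bound depends only on the position of $z$, and not on the error of $f$ at the ends of the geodesic.

\begin{lemma}\label{morse:lem}
There exists $K\geq1$ with the following property. If $\gamma$ is a geodesic in $\G$ from $a$ to $b$ and $z\in T(fa,fb)$, then some $x\in\gamma$ satisfies
$$|x|\leq K(|z|+1)\qquad\text{and}\qquad d(fx,z)\leq Ku\big(K(|z|+1)\big).$$
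\end{lemma}

\begin{proof}
If $a=b$, use \eqref{radial}. Otherwise let $x_0,\dots,x_n$ be the vertices of $\gamma$, set $p_i=fx_i$, and choose $j$ minimizing $d(z,p_j)$. We first find adjacent indices $i,i'$ such that
\begin{equation}\label{chain}
d(z,T(p_i,p_{i'}))\leq2\delta\big(1+\log_2(1+|i-j|)\big).
\end{equation}
By $(R1)$, after possibly reversing $\gamma$, we have $j<n$ and $d(z,T(p_j,p_n))\leq\delta$. Set $j_m=\min\{j+2^m-1,n\}$. Apply $(R1)$ to the triples $p_{j_m},p_{j_{m+1}},p_n$ for $m=0,1,\dots$ in turn. This gives $m$ with $j_m<j_{m+1}$ and $d(z,T(p_{j_m},p_{j_{m+1}}))\leq(m+2)\delta$. Halving the interval $[j_m,j_{m+1}]$ at most $m$ times, and applying $(R1)$ each time, we find $i\geq j_m$ with $d(z,T(p_i,p_{i+1}))\leq(2m+2)\delta$. Since $1+i-j\geq2^m$, this proves \eqref{chain}.

Now let $t=d(z,p_i)$, $k=|i-j|$ and $r=\max\{|x_i|,|x_j|\}+1$. From \eqref{chain}, $(R2)$ and \eqref{sbe} we get
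$$t\leq2\delta\big(1+\log_2(1+k)\big)+\delta(\lambda+u(r))+\delta.$$
By the choice of $j$ we have $d(p_i,p_j)\leq2t$, so $k\leq\lambda(2t+u(r))$. The quantity $2\delta\log_2(1+k)-k/(4\lambda)$ is bounded above, and $u\geq1$. It follows that $t\leq C_1u(r)$, where $C_1$ depends only on $\delta$ and $\lambda$.

Both $|p_i|$ and $|p_j|$ are at most $|z|+t$, so $(r-1)/\lambda-u(r)\leq|z|+C_1u(r)$. As $u$ is sublinear, $r\leq2\lambda|z|+C_2$ for a constant $C_2$. We can take $x=x_i$.
\end{proof}

\subsection{Pinched points}

The following notion makes sense in any group. It is a variant of the horocycles of \cite{GP}.

\begin{defn}
A point $\xi\in\partial\G$ is \emph{pinched at} $y\in\G$ if there are geodesics $[a_n,b_n]$ through $y$ with $a_n\to\xi$ and $b_n\to\xi$. We denote the set of such points by $\Pi_y$, so that $\Pi_y=y\Pi_1$.
\end{defn}

\begin{lemma}\label{horo:lem}
For each $\xi\in\partial\G$, the set $\{y\in\G:\xi\in\Pi_y\}$ has no accumulation point in $\partial\G$ other than $\xi$.
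\end{lemma}

\begin{proof}
Suppose that $\xi\in\Pi_y$ and $\varrho(y,\xi)>c>0$. For large $n$, both $[a_n,y]$ and $[y,b_n]$ have Floyd length at least $c$, so by $(F1)$ they meet $B(1,R)$, where $R$ depends only on $c$. Thus $y$ lies on a geodesic between two points of $B(1,R)$, and $|y|\leq3R$.
\end{proof}

\begin{prop}\label{pairs:prop}
If $\Pi_1$ is finite, then $\G$ acts cocompactly on distinct pairs of points of $\partial\G$.
\end{prop}

\begin{proof}
The set $\Pi'=\bigcup_{|y|\leq1}\Pi_y$ is finite. Choose $\epsilon>0$ so that its points are more than $(1+2^\nu)\epsilon$ apart.

There exists $\epsilon'>0$ with the following property: if a geodesic line through $1$ has endpoints $\xi,\eta$ with $\varrho(\xi,\eta)<\epsilon'$, then $\xi$ is within $\epsilon$ of a point of $\Pi_1$. Indeed, otherwise there are lines through $1$ whose endpoints $\xi_n,\eta_n$ converge to a common point outside $\Pi_1$. Truncating these lines close to $\xi_n$ and $\eta_n$ shows that this point is pinched at $1$, which is absurd.

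We show that every orbit of distinct pairs meets the compact set where $\varrho\geq\epsilon'$. Suppose instead that $\xi\neq\eta$ and $\varrho_x(\xi,\eta)<\epsilon'$ for all $x\in\G$. Let $\ell$ be a geodesic line from $\xi$ to $\eta$. For each $x\in\ell$ there is $\xi_x\in\Pi_x$ with $\varrho_x(\xi,\xi_x)\leq\epsilon$. If $x,x'$ are adjacent on $\ell$, then $\xi_x,\xi_{x'}\in x\Pi'$ and $\varrho_x(\xi_x,\xi_{x'})\leq(1+2^\nu)\epsilon$, so $\xi_x=\xi_{x'}$. Hence a single point is pinched at every vertex of $\ell$. By Lemma \ref{horo:lem} it equals both $\xi$ and $\eta$, a contradiction.
\end{proof}

Consider now the following condition on $(G,\calP)$.
\begin{itemize}
\item[$(*)$] Each $P\in\calP$ has exactly one accumulation point $\zeta_P$ in $\partial G$.
\end{itemize}
The points $\zeta_P$ are distinct by Lemma \ref{apart:lem}.

\begin{lemma}\label{coset:lem}
Assume $(*)$. For all $P\in\calP$ and $y\in P$, the point $\zeta_P$ is pinched at some point of $B(y,\delta)$.
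\end{lemma}

\begin{proof}
Take longer and longer geodesics with endpoints in $P$. The stabilizer of $P$ is transitive on $P$, so by $(R5)$ we can translate each of them to have a middle vertex in $B(y,\delta)$, keeping the endpoints in $P$. Along a subsequence this vertex is constant. The endpoints leave every ball, so they converge to $\zeta_P$.
\end{proof}

\begin{prop}\label{pinch:prop}
Assume $(*)$. There exists $C$ such that, for all $y\in\G$ and $\xi\in\Pi_y$, we have $f(\xi)=\zeta_P$ for some $P\in\calP$ with $d(fy,P)\leq Cu(C|y|+C)$.
\end{prop}

\begin{proof}
Let $[a_n,b_n]$ be geodesics through $y$ whose endpoints converge to $\xi$. The constants below do not depend on $y$, $\xi$ or $n$.

Suppose that $z\in T(fy,fa_n)$ is within $\delta$ of $T(fy,fb_n)$, and set
$$r=\max\{|y|,K(|z|+\delta+1)\}.$$
Lemma \ref{morse:lem} gives $x\in[y,a_n]$ and $x'\in[y,b_n]$ in $B(1,r)$ whose images are within $Ku(r)+\delta$ of $z$. Since $y$ lies between them on a geodesic, \eqref{sbe} gives $d(x,y)\leq d(x,x')\leq C_1u(r)$, and then $d(fy,z)\leq C_2u(r)$. So $|z|\leq2\lambda|y|+C_0+C_2u(r)$. By the definition of $r$ and the sublinearity of $u$, this forces $r\leq C_3(|y|+1)$. Therefore, for a suitable $C$, every such $z$ lies in the ball
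$$B=B\big(fy,Cu(C|y|+C)\big).$$

By $(R1)$, it follows that $T(fy,fa_n)\setminus B\subseteq N_\delta(T(fa_n,fb_n))$. These sets leave every ball by Lemma \ref{escape:lem}, because $fa_n$ and $fb_n$ both converge to $f(\xi)$.

For large $n$, take a geodesic of $\hat G$ from $fy$ to $fa_n$. Let $z_n$ be its last vertex in $B$ and let $z_n'$ be the next one. Then $|z_n'|\to\infty$, so eventually $z_n$ and $z_n'$ lie in a common coset in $\calP$. Only finitely many of these cosets meet $B$, so along a subsequence this is a fixed coset $P$, and $z_n'\to\zeta_P$. The lifts given by $(R2)$ are uniform quasi-geodesics starting at $fy$, so their subpaths from $z_n'$ to $fa_n$ leave every ball. By $(F1)$ we get $\varrho(z_n',fa_n)\to0$, that is, $f(\xi)=\zeta_P$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{main:thm}]
Choose $\nu$ so large that each $\partial H_i$ is a single point. Lemma \ref{ext:lem}, applied to the quasi-isometric embeddings $H_i\to G$, shows that $(G,\calP)$ satisfies $(*)$.

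The map $f$ is injective on $\partial\G$, and only finitely many cosets in $\calP$ meet a given ball. So Proposition \ref{pinch:prop} with $y=1$ shows that $\Pi_1\subseteq\partial\G$ is finite. By Proposition \ref{pairs:prop}, Corollary \ref{floyd:cor} and $(F2)$, we can apply Theorem \ref{criterion:thm} to the action of $\G$ on $\partial\G$. Thus $\G$ is relatively hyperbolic, with Bowditch boundary $\partial\G$.

Let $\calQ$ be the set of left cosets of the peripheral subgroups of $\G$. The limit set of the stabilizer of a parabolic point is that point. So $(\G,\calQ)$ satisfies $(*)$, and the points $\zeta_Q$, for $Q\in\calQ$, are exactly the parabolic points.

Let $Q\in\calQ$ and $y\in Q$. By Lemma \ref{coset:lem}, applied to $(\G,\calQ)$, the point $\zeta_Q$ is pinched at some $y'$ at uniformly bounded distance from $y$. Proposition \ref{pinch:prop} gives $P\in\calP$ with $f(\zeta_Q)=\zeta_P$. This equation determines $P$, so $P$ does not depend on $y$, and we set $f_\#(Q)=P$. The bound on $d(fy',P)$ and \eqref{sbe} give the estimate in $(1)$. The same argument applies to $\bar f$, with the roles of the two groups exchanged. As the two boundary maps are mutually inverse, so are $f_\#$ and $\bar f_\#$. This proves $(1)$.

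If $P=f_\#(Q)$, then the maps $\pi_P\circ f:Q\to P$ and $\pi_Q\circ\bar f:P\to Q$ are sublinearly close to the restrictions of $f$ and $\bar f$. So they are SBEs for the induced metrics. Peripheral subgroups are undistorted, and $(2)$ follows.

For $(3)$, apply what we have proved to the identity of $G$. It shows that $\partial G$ is a Bowditch boundary of $G$ whose parabolic points are the points $\zeta_P$. These are distinct, so the stabilizer of $\zeta_P$ is the stabilizer of $P$. Hence $\partial G$ is the Bowditch boundary of the given peripheral structure, and we conclude by Lemma \ref{ext:lem}.
\end{proof}

\subsection{An application to lattices}\label{appl}

Part $(2)$ below answers Grayevsky's question \cite{Gr} for non-uniform lattices in $\mathrm{PSL}_2(\mathbb C)$, among virtually torsion-free groups. It relies on Cannon's conjecture, a proof of which is given in the recent preprint \cite{OAI}. Nothing else in this paper depends on it.

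\begin{cor}
Let $G$ be a non-uniform lattice in the isometry group of a rank one symmetric space of non-compact type and dimension $n\geq3$, and let $\G$ be SBE to $G$.
\begin{enumerate}
\item The group $\G$ is hyperbolic relative to a non-empty collection of virtually nilpotent subgroups, with Bowditch boundary $S^{n-1}$.
\item Assume Cannon's conjecture. If $n=3$ and $\G$ is virtually torsion-free, then a finite index subgroup of $\G$ is isomorphic to a non-uniform lattice in $\mathrm{PSL}_2(\mathbb C)$.
\end{enumerate}
\end{cor}

\begin{proof}
$(1)$ The group $G$ is hyperbolic relative to its cusp subgroups, with Bowditch boundary $S^{n-1}$. These subgroups are virtually nilpotent and not virtually cyclic, so Theorem \ref{main:thm} applies. Polynomial growth is an SBE invariant \cite{Co2}, so the peripheral subgroups of $\G$ are virtually nilpotent by Gromov's theorem.

$(2)$ Passing to a finite index subgroup, assume that $\G$ is torsion-free and preserves the orientation of $S^2$. Each peripheral subgroup acts freely, properly and cocompactly on the complement of its fixed point. It is therefore a virtually nilpotent closed orientable surface group, that is, $\mathbb Z^2$. Cannon's conjecture implies that a group hyperbolic relative to free abelian subgroups, with Bowditch boundary $S^2$, is Kleinian \cite[Corollary 1.4]{GMS}. Also, $\G$ and its peripheral subgroups form a $3$-dimensional Poincar\'e duality pair \cite{TW}, so $\chi(\G)=0$. The boundary of a compact core of $\mathbb H^3/\G$ thus consists of tori. As $\G$ is non-elementary, it has finite covolume, and it is non-uniform because it contains $\mathbb Z^2$.
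\end{proof}

\section{Arbitrary peripheral subgroups}

In this section $f$ and $G$ are as in Theorem \ref{log:thm}, and we take $\calP$ to be infinite. We will construct a $\G$-invariant family of geodesic segments of a fixed length, such that if one side of a large triangle contains one of them, then another side contains one nearby. We will then identify boundary points that are not separated by such a segment.

Fix three distinct cosets $P_1,P_2,P_3\in\calP$, and fix $R_0$ so that $N_{3\delta}(\pi_{P_i}(P_j))\subseteq B(1,R_0)$ for $i\neq j$. Let $K$ be as in Lemma \ref{morse:lem}. For a number $r$, to be chosen shortly, set
$$E=u(r),\qquad\kappa=KE+5\delta+R_0,\qquad m=\lambda(2\kappa+E),$$
$$\theta=\lambda m+E+\kappa+1,\qquad D=\lceil\lambda(\theta+E+2\kappa)\rceil.$$
Then $m<D\leq CE$, where $C$ does not depend on $r$. By \eqref{sbe}, for $y,y'\in B(1,r)$ and $z\in G$ we have
\begin{equation}\label{close}
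d(fy,z)\leq\kappa\ \text{ and }\ d(fy',z)\leq\kappa\quad\Longrightarrow\quad d(y,y')\leq m.
\end{equation}

\begin{defn}
A \emph{segment} is a geodesic $s$ of length $2D$ in $\G$. We denote its endpoints by $s^\pm$ and call its midpoint its \emph{center}. The segment $s$ is \emph{visible from} $g\in\G$ if $T(f(g^{-1}s^-),f(g^{-1}s^+))$ contains a point at distance at least $\theta$ from both $f(g^{-1}s^-)$ and $f(g^{-1}s^+)$. The \emph{level} of $s$ is the least distance from its center to a point from which it is visible, or $\infty$ if there is no such point.
\end{defn}

The level is invariant under the action of $\G$. If $S$ is the symmetric generating set of $\G$, then there are at most $N=|S|^{2D}$ orbits of segments, so the level takes at most $N$ values. One of the intervals $(2jD,2jD+2D]$, for $1\leq j\leq N+1$, contains none of these values. Call this interval $(W,W+2D]$, and say that a segment is \emph{good} if its level is at most $W$. Thus
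\begin{equation}\label{gap}
\text{every segment of level at most $W+2D$ is good.}
\end{equation}
Set $R=\lambda(W+D)+E+\delta(2\lambda D+E+1)$, and note that $R\geq R_0$.

We now choose $r$. Along a sequence $r\to\infty$ with $u(r)=o(\log r)$ we have $D=o(\log r)$, and hence $R=r^{o(1)}$. So we can fix $r$ such that
\begin{equation}\label{window}
K(R+5\delta+1)+D\leq r.
\end{equation}
This is the only use of the hypothesis on $u$. Together with Lemma \ref{morse:lem}, inequality \eqref{window} gives the following.
\begin{itemize}
\item[$(M)$] Let $[a,b]$ be a geodesic in $\G$. If $|z|\leq R$ and $d(z,T(fa,fb))\leq5\delta$, then there is $y\in[a,b]$ with $|y|\leq r-D$ and $d(fy,z)\leq\kappa$.
\end{itemize}

The next two lemmas pass from a segment to a geodesic containing it, and back. For a segment $s\subseteq[a,b]$, we let $s^-$ be the endpoint closer to $a$.

\begin{lemma}\label{up:lem}
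Suppose that a geodesic $[a,b]$ contains a segment $s$ that is visible from $1$ and has center in $B(1,W)$. Then there are $z\in B(1,R)$ and $y\in s$ with $d(fy,z)\leq\kappa$ and $d(z,T(fa,fb))\leq2\delta$.
\end{lemma}

\begin{proof}
Let $z\in T(fs^-,fs^+)$ be at distance at least $\theta$ from $fs^\pm$. We have $s\subseteq B(1,W+D)\subseteq B(1,r)$, so $|z|\leq R$ by \eqref{sbe} and $(R2)$. By $(M)$ there is $y\in s$ with $d(fy,z)\leq\kappa$.

By $(R1)$, the point $z$ is within $2\delta$ of $T(fs^-,fa)\cup T(fa,fb)\cup T(fb,fs^+)$. Suppose that it is within $2\delta$ of the first set. Then $(M)$ and \eqref{close} give $y'\in[a,s^-]$ with $d(y,y')\leq m$. Hence $d(y,s^-)\leq m$, and $d(z,fs^-)\leq\kappa+\lambda m+E<\theta$, a contradiction. The third set is excluded in the same way.
\end{proof}

\begin{lemma}\label{down:lem}
Let $[a,b]$ be a geodesic, let $z\in B(1,R)$ satisfy $d(z,T(fa,fb))\leq3\delta$, and let $y\in[a,b]$ be as in $(M)$. If $d(y,a),d(y,b)\geq D$, then the segment $s\subseteq[a,b]$ with center $y$ is visible from $1$.
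\end{lemma}

\begin{proof}
By $(R1)$, the point $z$ is within $5\delta$ of some
$$z'\in T(fa,fs^-)\cup T(fs^-,fs^+)\cup T(fs^+,fb).$$
If $z'$ were in the first or third set, then $(M)$ and \eqref{close} would give a point of $[a,s^-]\cup[s^+,b]$ within $m<D$ of $y$. So $z'\in T(fs^-,fs^+)$. As $s\subseteq B(1,r)$, we get $d(z',fs^\pm)\geq D/\lambda-E-\kappa-5\delta\geq\theta$.
\end{proof}

\begin{prop}\label{triangle:prop}
Suppose that one side of a geodesic triangle in $\G$ contains a good segment with center $x$, and that all three vertices are at distance at least $3D$ from $x$. Then another side contains a good segment with center in $B(x,2D)$.
\end{prop}

\begin{proof}
Let $a,b,c$ be the vertices and let $s\subseteq[a,b]$ be the good segment. The statement is invariant under $\G$, so we may assume that $s$ is visible from $1$ and that $|x|\leq W$. Let $z$ and $y\in s$ be as in Lemma \ref{up:lem}. By $(R1)$, up to exchanging $a$ and $b$, we have $d(z,T(fa,fc))\leq3\delta$.

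Let $y'\in[a,c]$ be given by $(M)$. Then $d(y,y')\leq m$ by \eqref{close}, so $d(x,y')\leq2D$. By Lemma \ref{down:lem}, the segment of $[a,c]$ with center $y'$ is visible from $1$. Its level is at most $|y'|\leq W+2D$, so it is good by \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log:thm}]
For $x\in\G$, let $\Sigma_x$ be the set of pairs $(\xi,\eta)\in\partial\G\times\partial\G$ for which there are geodesics $[a_n,b_n]$, each containing a good segment with center $x$, such that $a_n\to\xi$ and $b_n\to\eta$. This set is symmetric, it is closed by a diagonal argument, and $\Sigma_x=x\Sigma_1$. We will use two properties of these sets.
\begin{enumerate}[(a)]
\item The set $\Sigma_x$ does not meet the diagonal.
\item If $(\xi,\eta)\in\Sigma_x$ and $\zeta\in\partial\G$, then one of $(\xi,\zeta)$ and $(\zeta,\eta)$ belongs to $\Sigma_{x'}$ for some $x'\in B(x,2D)$.
\end{enumerate}

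To prove (a), let $[a_n,b_n]$ be as above. After passing to a subsequence and translating, we may assume that the good segments are all visible from $1$ and that $|x|\leq W$. By Lemma \ref{up:lem}, each $T(fa_n,fb_n)$ meets $B(1,R+2\delta)$. So $f(\xi)\neq f(\eta)$ by Lemma \ref{escape:lem}. To prove (b), take $c_n\to\zeta$, apply Proposition \ref{triangle:prop} to triangles with side $[a_n,b_n]$ and third vertex $c_n$, and pass to a subsequence.

Write $\xi\sim\eta$ if $(\xi,\eta)$ belongs to no $\Sigma_x$. By (a) and (b), this is a $\G$-invariant equivalence relation. Let us check that it is closed. Let $(\xi,\eta)\in\Sigma_x$, and let $F$ be the union of the sets $\Sigma_{x'}$ for $x'\in B(x,4D)$. Then $F$ is compact and disjoint from the diagonal. If $\xi'$ and $\eta'$ are close enough to $\xi$ and $\eta$, then neither $(\xi,\xi')$ nor $(\eta',\eta)$ lies in $F$. Applying (b) twice, we get $(\xi',\eta')\in F$, so $\xi'\not\sim\eta'$.

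Therefore $M=\partial\G/{\sim}$ is compact and metrizable. By Corollary \ref{floyd:cor} and $(F2)$, the action of $\G$ on $M$ is a minimal convergence action. The image of $\Sigma_1$ in $M\times M$ is a compact set of distinct pairs, and it meets every orbit of distinct pairs.

It remains to show that $M$ has at least three points. For $i=1,2,3$, use Lemma \ref{ext:lem} to choose $\xi_i\in\partial\G$ such that $f(\xi_i)$ is an accumulation point of $P_i$. Let $i\neq j$, and take $a_n\to\xi_i$ and $b_n\to\xi_j$. By Lemma \ref{apart:lem}, for large $n$ there is $z_n\in T(fa_n,fb_n)$ with $|z_n|\leq R_0$. Let $y_n\in[a_n,b_n]$ be given by $(M)$. Since $f(1)=1$ and $R_0\leq\kappa$, we have $|y_n|\leq m\leq W$ by \eqref{close}. By Lemma \ref{down:lem}, for large $n$ the segment of $[a_n,b_n]$ with center $y_n$ is visible from $1$, and hence good. Along a subsequence $y_n$ is constant, so $\xi_i\not\sim\xi_j$.

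It follows that $M$ is perfect, and $\G$ is relatively hyperbolic by Theorem \ref{criterion:thm}.
\end{proof}

\begin{thebibliography}{BDM09}

\bibitem[Beh06]{Be} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[BD14]{BD} J. Behrstock and C. Dru\c{t}u, \emph{Divergence, thick groups, and short conjugators}, Illinois J. Math. 58 (2014).

\bibitem[BDM09]{BDM} J. Behrstock, C. Dru\c{t}u and L. Mosher, \emph{Thick metric spaces, relative hyperbolicity, and quasi-isometric rigidity}, Math. Ann. 344 (2009).

\bibitem[BHS17]{BHS} J. Behrstock, M. Hagen and A. Sisto, \emph{Thickness, relative hyperbolicity, and randomness in Coxeter groups}, with an appendix written jointly with P.-E. Caprace, Algebr. Geom. Topol. 17 (2017).

\bibitem[Cor11]{Co1} Y. Cornulier, \emph{Asymptotic cones of Lie groups and cone equivalences}, Illinois J. Math. 55 (2011).

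\bibitem[Cor19]{Co2} Y. Cornulier, \emph{On sublinear bilipschitz equivalence of groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem[Dru09]{Dr} C. Dru\c{t}u, \emph{Relatively hyperbolic groups: geometry and quasi-isometric invariance}, Comment. Math. Helv. 84 (2009).

\bibitem[DS05]{DS} C. Dru\c{t}u and M. Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, with an appendix by D. Osin and M. Sapir, Topology 44 (2005).

\bibitem[Ger09]{Ge1} V. Gerasimov, \emph{Expansive convergence groups are relatively hyperbolic}, Geom. Funct. Anal. 19 (2009).

\bibitem[Ger12]{Ge2} V. Gerasimov, \emph{Floyd maps for relatively hyperbolic groups}, Geom. Funct. Anal. 22 (2012).

\bibitem[GP13]{GP} V. Gerasimov and L. Potyagailo, \emph{Quasi-isometric maps and Floyd boundaries of relatively hyperbolic groups}, J. Eur. Math. Soc. 15 (2013).

\bibitem[Gra23]{Gr} I. Grayevsky, \emph{Sublinear rigidity of lattices in semisimple Lie groups}, arXiv:2301.05086.

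\bibitem[GMS19]{GMS} D. Groves, J. F. Manning and A. Sisto, \emph{Boundaries of Dehn fillings}, Geom. Topol. 23 (2019).

\bibitem[Hru10]{Hr} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).

\bibitem[Kar03]{Ka} A. Karlsson, \emph{Free subgroups of groups with nontrivial Floyd boundary}, Comm. Algebra 31 (2003).

\bibitem[Lev18]{Le} I. Levcovitz, \emph{Thick groups have trivial Floyd boundary}, arXiv:1811.12694.

\bibitem[OOS09]{OOS} A. Yu. Ol'shanskii, D. Osin and M. Sapir, \emph{Lacunary hyperbolic groups}, with an appendix by M. Kapovich and B. Kleiner, Geom. Topol. 13 (2009).

\bibitem[Ope26]{OAI} OpenAI, \emph{A modulus proof of Cannon's conjecture}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Osi06]{Os} D. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).

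\bibitem[PQ22]{PQ} G. Pallier and Y. Qing, \emph{Sublinear biLipschitz equivalence and sublinearly Morse boundaries}, arXiv:2211.01023.

\bibitem[Sis13]{Si} A. Sisto, \emph{Projections and relative hyperbolicity}, Enseign. Math. 59 (2013).

\bibitem[TW20]{TW} B. Tshishiku and G. Walsh, \emph{On groups with $S^2$ Bowditch boundary}, Groups Geom. Dyn. 14 (2020).

\bibitem[Yam04]{Ya} A. Yaman, \emph{A topological characterisation of relatively hyperbolic groups}, J. Reine Angew. Math. 566 (2004).

\end{thebibliography}

\end{document}
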